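\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\qu}{/\kern-.7ex/}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Resid}{Resid}

\begin{document}

\title{Quantum Witten localization by rotation of the domain}
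\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantum Witten localization formula of
Gonz\'alez and Woodward, which compares the equivariant graph invariants of a
projective variety with the graph invariants of its git quotient. For gauged
maps fixed by rotation of the projective line, Mundet stability is git
stability of a point and two flags. The formula then follows from Kalkman's
classical wall-crossing formula, the residue theorem, and one localization on
the stack that defines the quantum Kirwan map. We need neither a master space
for all gauged maps nor the stack of scaled gauged maps over the line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantum Witten localization}

This paper gives a new proof of the main theorem of Gonz\'alez--Woodward
\cite{gw}. The earlier proof passes through two auxiliary proper moduli stacks,
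one to cross walls and one to reach the limit of large area. We use the circle
action on the domain to dispense with both.

Let $X$ be a smooth projective variety with an action of a connected complex
reductive group $G$ and an ample linearization $L$. If stable=semistable, the
git quotient $Y=X\qu G=X^{\rm ss}/G$ is a smooth proper Deligne-Mumford stack.
Witten's non-abelian localization \cite{wi} compares an equivariant integral
over $X$ with an integral over $Y$, by way of Kirwan's map $H_G(X)\to H(Y)$.
The two differ by contributions from fixed points of one-parameter subgroups.

In the quantum version points are replaced by maps from $C=\P^1$. The trace
$\tau_X^G$ integrates over the quotient by $G$ of the stack of parametrized
stable maps to $X$. The graph potential $\tau_Y$ integrates over parametrized
stable maps to $Y$. Both take values in the Novikov field $\Lambda_X^G$ of
series in $q^d$, $d\in H_2^G(X,\Q)$. With Woodward's quantum Kirwan map
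$\kappa_{X,G}$ \cite{qk} they form a triangle of formal maps
\[
\begin{tikzcd}
QH_G(X)\arrow{rr}{\kappa_{X,G}}\arrow{dr}[swap]{\tau_X^G}&&
QH_{\C^\times}(Y)\arrow{dl}{\tau_Y}\\
&\Lambda_X^G
\end{tikzcd}
\]
which need not commute. The defect is a sum of integrals
$\tau_{X,G,\zeta,\rho}$ over maps $C\to X/G$ that are fixed by a one-parameter
subgroup $\zeta$ and are Mundet semistable for $L^\rho$.

\begin{theorem}\label{main} {\rm (Quantum Witten localization)}
Suppose that stable=semistable for the $G$-action on $X$, and for
$\zeta$-fixed gauged maps for all $\zeta\neq0$ and $\rho\in(0,\infty)$. Then
\begin{equation}\label{qwitten}
\tau_X^G-\tau_Y\circ\kappa_{X,G}
=\sum_{[\zeta]\neq0,\ \rho\in(0,\infty)}\tau_{X,G,\zeta,\rho}
\end{equation}
as formal maps $QH_G(X)\to\Lambda_X^G$. Finitely many terms contribute to each
power $q^d$. The formula also holds equivariantly for rotations of $C$.
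\end{theorem}

The terms are defined in Section \ref{defs}, but one convention should be
stated now. The map $\kappa_{X,G}$ is circle-equivariant, as it is in the
adiabatic limit theorem of \cite{qk,wall} from which \cite{gw} derives the
formula. In the composition with $\tau_Y$ its equivariant parameter becomes
$c_1(TC)$. The statement in \cite{gw} leaves this parameter out of the
notation. It cannot be set to zero: Example \ref{example} shows that the
formula would then be false.

\subsection{Rotation of the domain}

The proof in \cite{gw} follows the gauged potential as $\rho$ runs from $0$ to
$\infty$, and rests on three theorems. The limit $\rho\to0$ is identified in
\cite{small}. The jumps are computed in \cite{wall} on a master space of gauged
maps, built on Schmitt's git construction \cite{schmitt}. The limit
$\rho\to\infty$ is the adiabatic limit theorem \cite{qk}, which uses the stack
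of scaled gauged maps over $C$ and its properness \cite{gsw}. In $K$-theory,
Halpern-Leistner and Fernandez Herrero \cite{hlh} obtain related formulas from
a Harder-Narasimhan stratification of the stack of gauged maps.

We use none of these results. Let $\tau^\infty$ be the localized integral over
the rotation-fixed gauged maps with generically semistable value. We prove
\begin{equation}\label{two}
\tau^\infty=\tau_Y\circ\kappa_{X,G},\qquad
\tau_X^G-\tau^\infty=\sum\tau_{X,G,\zeta,\rho}.
\end{equation}
For the first identity, both sides factor over the two poles of $C$, and the
factors are matched by localization on the stack that defines $\kappa_{X,G}$.
For the second, each component of the fixed locus is proper over a quotient of
$X$ times two flag varieties, where Kalkman's formula applies. A gauged map on
a wall admits a rational line of equivariant structures. Each gives one residue
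of a rational function, and the residue at infinity gives
$\tau_{X,G,\zeta,\rho}$. The method, like the theorem, is limited to genus
zero.

Several ingredients are borrowed. Factorization over the poles is due to
Givental \cite{gi}. Its gauged form, the clutching description of fixed gauged
maps, and the statements of Lemma \ref{boundary} and Proposition \ref{mirror}
go back to Woodward \cite{qk}; we reprove what we need. Mirror identities are
obtained by circle localization in Ciocan-Fontanine--Kim \cite{ck} and Zhou
\cite{zhou}. Our proof of Kalkman's formula \cite{ka} is the usual one, by
Thaddeus' master space \cite{th}, as in \cite{wall}. Bounds like
Lemma \ref{area}(c) appear in \cite{gsw,hlh}, and the comparison of poles along
different subtori follows the rigidity arguments of Bott--Taubes \cite{bt}.
Our contribution is the reduction of Theorem \ref{main} to these elementary
steps.

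We quote classical git and the foundations of Gromov-Witten theory, including
virtual localization. We also quote the properness of the stacks over which the
terms of \eqref{qwitten} are integrals (Theorem \ref{proper}), which the
statement presupposes.

\section{Gauged Gromov-Witten invariants}\label{defs}

In this section we define the terms of \eqref{qwitten} and prove three lemmas
on stability. Cohomology is rational and integrals are virtual. The hypotheses
of Theorem \ref{main} are in force.

\subsection{Mundet stability}

After replacing $L$ by a power we have $X\subset\P(V)$ and $L=\mO(1)$ for a
representation $V$. Fix an invariant rational inner product on the Lie algebra.
A cocharacter $\lambda$ determines the parabolic subgroup $Q_\lambda$ of those
$g$ for which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists. It also
determines a rational character $\lambda^\vee$ of $Q_\lambda$, whose line
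bundle on $G/Q_\lambda$ is anti-ample. Let $\mu(x,\lambda)$ be the least
$\lambda$-weight occurring in a nonzero vector of the line $x\in X$. This
function of $x$ is $Q_\lambda$-invariant and upper semicontinuous. The point
$x$ is semistable if and only if $\mu(x,\lambda)\le0$ for all $\lambda$.

A \emph{gauged map} $v$ consists of a $G$-bundle $P\to C$ and a genus zero
$n$-marked stable map $u:\hat C\to P\times_GX$ of degree one over $C$. It has a
class $d\in H_2^G(X,\Q)$, an \emph{energy} $\langle L,d\rangle$, and a
\emph{principal part} $(P,u_0)$ obtained by discarding the bubbles. A
\emph{test} is a cocharacter $\lambda\ne0$ together with a reduction
$\sigma:C\to P/Q_\lambda$. Its weights are
\[
\mu_R=\deg(\sigma^*P\times_{Q_\lambda}\C_{\lambda^\vee}),\qquad
\mu_H=\mu(x,\lambda),\qquad \mu_\rho=\mu_R+\rho\mu_H,
\]
where $x$ is the generic value of $u_0$ in a local trivialization of
$\sigma^*P$. The map is \emph{$\rho$-semistable} \cite{mundet} if
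$\mu_\rho\le0$ for all tests.

A one-parameter group $\zeta$ of automorphisms of $(P,u_0)$ reduces $P$ to the
centralizer $G_\zeta$. It gives two tests $\pm\zeta$ with opposite weights, so
semistability forces $\mu_\rho(\zeta)=0$. The hypothesis of Theorem \ref{main}
on $\zeta$-fixed maps is that this is the only equality:
\begin{enumerate}
\item[(H)] If $(P,u_0)$ is $\rho$-semistable and fixed by $\zeta\neq0$, then
$\mu_\rho<0$ for all $\zeta$-invariant tests other than the multiples of
$\pm\zeta$.
\end{enumerate}

\begin{lemma}\label{invariant} {\rm (Invariant tests)}
Suppose that $\C^\times$ acts on $(C,P,u_0)$. For every test $(\sigma,\lambda)$
there is an invariant test $(\sigma',\lambda)$ for which $\mu_R$ and $\mu_H$
are at least as large.
\end{lemma}

\begin{proof}
All translates $s\cdot\sigma$ have the same weights. Let $\sigma'$ be the
principal component of their limit, as stable maps, when $s\to0$. It is
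invariant. The line bundle of $\lambda^\vee$ has negative degree on the
bubbles, so $\mu_R$ does not decrease. Neither does $\mu_H$, by semicontinuity.
\end{proof}

\begin{lemma}\label{area} {\rm (Small and large area)}
\begin{enumerate}
\item[(a)] There is a finite set $\Xi$ of cocharacters such that the pair
$(\mu_R,\mu_H)$ of any test is a positive combination of the pairs of tests
with $\lambda\in\Xi$. For the latter, $\mu_H$ takes finitely many values and
$\mu_R\in m^{-1}\Z$ for a fixed $m$.
\item[(b)] For all small $\rho$, a gauged map is $\rho$-semistable if and only
if $P$ is trivial and $\mu_H\le0$ for every constant test.
\item[(c)] There is a constant $c$ such that $\rho\le c\langle L,d\rangle$ for
every $\rho$-semistable map of class $d$ whose generic value is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut the real cocharacter space of a maximal torus into pointed cones by
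finitely many rational hyperplanes. Include among them the kernels of the roots
and of the nonzero differences of weights of $V$. Let $\Xi$ consist of the
primitive generators of the rays. If $\lambda$ is interior to a cone with
generators $\lambda_i$, then $Q_\lambda\subset Q_{\lambda_i}$, so $\sigma$
induces tests $(\sigma_i,\lambda_i)$. Both $\mu_R$ and $\mu_H$ are linear on
the cone, the latter because the weights of $V$ keep their order there.

(b) Suppose that $\rho|\mu_H|<1/m$ for all tests in $\Xi$. For these,
$\mu_\rho\le0$ means that $\mu_R<0$, or that $\mu_R=0$ and $\mu_H\le0$. By
Grothendieck's splitting theorem a nontrivial bundle has a test with $\mu_R>0$.
On the trivial bundle $\mu_R\le0$, with equality exactly for constant $\sigma$.

(c) The unstable locus is a finite union of Kirwan-Ness strata
$G\times_{Q_\beta}X_\beta$, indexed by rational cocharacters $\beta\ne0$
\cite{ki}. The stratum containing the generic value of $u_0$ gives a reduction
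$\sigma$ to $Q_\beta$ with $\mu_H=\|\beta\|^2$. Let $V_\beta$ be the sum of the
weight spaces of $\beta$-weight at least $\|\beta\|^2$. By the definition of
$X_\beta$, there is a $Q_\beta$-equivariant homogeneous polynomial
$V_\beta\to\C_{k\beta^\vee}$, of some degree $k>0$, that is nonzero at the
generic value. It induces a nonzero map
$u_0^*L^{-k}\to\sigma^*P\times_{Q_\beta}\C_{k\beta^\vee}$. Hence
\[
\rho\|\beta\|^2\le-\mu_R\le\deg u_0^*L\le\langle L,d\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{walls} {\rm (Walls)}
If a $\rho$-semistable map of class $d$ has principal part fixed by
$\zeta\ne0$, then $\mu_H(\zeta)\neq0$. For given $d$ only finitely many pairs
$(\zeta,\rho)$ occur, up to conjugacy and scaling of $\zeta$.
\end{lemma}

\begin{proof}
The values of $u_0$ have infinite stabilizers, so they are unstable. By Lemma
\ref{area}(a),(c) there is a largest $\rho_1$ for which the map is semistable,
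and there is a test with $\mu_{\rho_1}=0<\mu_H$. By Lemma \ref{invariant} we
may take this test to be $\zeta$-invariant. By (H) it is a multiple of
$\pm\zeta$. So $\mu_H(\zeta)\ne0$.

Conjugate $\zeta$ into the maximal torus, and consider the cone containing it
in its interior. The cocharacters in the span of this cone are central in
$G_\zeta$ and act trivially on $X^\zeta$, so they fix $(P,u_0)$. By the first
part, the linear function $\mu_H$ vanishes on none of them but zero. So the
cone is a ray and we may take $\zeta\in\Xi$. Then
$\rho=-\mu_R(\zeta)/\mu_H(\zeta)$ lies in a discrete set, and it is bounded by
Lemma \ref{area}(c).
\end{proof}

\subsection{Moduli stacks}

Let $\MM_{n,d}$ be the stack of all gauged maps with $n$ markings and class
$d$. We give it the derived structure of a mapping stack. It is quasi-smooth,
with tangent complex $R\Gamma(\hat C,v^*T(X/G))$ relative to the stack of
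marked curves over $C$. By properness of stable maps, it is proper with
Deligne-Mumford fibers over the stack of $G$-bundles. For $h\in H_G(X)$ put
$\alpha=\ev_1^*h\cdots\ev_n^*h$. Identities of formal maps are identities
between the multilinear Taylor coefficients in $h$, with the usual signs for
odd classes.

The condition in Lemma \ref{area}(b) defines an open substack $\M^0_{n,d}$.
Trivial bundles form an open substack $BG$ of the stack of bundles, so
$\M^0_{n,d}$ is the quotient $\ol\M_n(C,X,d)\qu G$ of \cite{small}, with its
obstruction theory. Define
\[
\tau_X^G(h)=\sum_{n,d}\frac{q^d}{n!}\int_{\M^0_{n,d}}\alpha .
\]
Here stable=semistable automatically. Indeed the condition is git
semistability of $u_0$ as a point of some $\P(V\otimes H^0(\mO_C(k)))$. A
strictly semistable point would degenerate to a semistable fixed point with
$\mu_H(\zeta)=0$, contrary to Lemma \ref{walls}.

For a primitive cocharacter $\zeta$, let $\cZ_{\zeta,\rho,n,d}$ be the stack of
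pairs $(v,\lambda)$ in which
\begin{itemize}
\item $v\in\MM_{n,d}$ is $\rho$-semistable;
\item $\lambda:\C^\times\to\Aut(v)$ is injective and acts on $P$ by a conjugate
of a positive multiple of $\zeta$;
\item $\mu_H(\lambda)>0$.
\end{itemize}
We write $\cZ$ for any such stack. Its tangent complex is the
$\lambda$-invariant part of $T\MM$, and the remaining part is the normal
complex $\nu$. By (H), $\cZ$ is a $\C^\times$-gerbe over a Deligne-Mumford
stack $\ol\cZ$. Choose $\xi\in H^2(\cZ)$ restricting to the standard generator
on the fibers $B\C^\times$, so that $H(\cZ)=H(\ol\cZ)[\xi]$. Define
\[
\tau_{X,G,\zeta,\rho}(h)=\sum_{n,d}\frac{q^d}{n!}\,
\Resid_\xi\int_{\ol\cZ_{\zeta,\rho,n,d}}\frac{\alpha}{\Eul(\nu)},
\]
where the integrand is expanded in $\xi^{-1}$ and $\Resid_\xi$ takes the
coefficient of $\xi^{-1}$. The residue is unchanged by translating $\xi$, so
the choice of $\xi$ is immaterial. The sum in \eqref{qwitten} is over conjugacy
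classes of primitive $\zeta$. The condition $\mu_H>0$ fixes the sign of the
residue and counts each fixed map once. It replaces the factor $1/2$ used in
\cite{gw,wall} when $\zeta$ is conjugate to $-\zeta$.

\subsection{Quantum Kirwan map}

We recall the definitions from \cite{qk,gsw}. A \emph{scaled affine curve} is a
genus zero nodal curve with markings $p_\infty,p_1,\dots,p_n$ and a section
$\delta$ of $\P(\omega\oplus\mO)$, where $\omega$ is the dualizing sheaf. The
\emph{root} is the component containing $p_\infty$. On each component $\delta$
is infinite, zero, or \emph{affine}. The last means that $\delta=dw$ for a
coordinate $w$ with pole at the special point nearest to $p_\infty$. A path
away from the root meets infinite components, then at most one affine
component, then zero components. The scaling is infinite at $p_\infty$ and
finite at the other markings. Orbifold structure is allowed at $p_\infty$ and
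at the nodes where $\delta=\infty$. These curves form a stack $\fS_n$ of pure
dimension $n-1$.

An \emph{affine gauged map} is a representable map from such a curve to $X/G$
that sends $\delta^{-1}(\infty)$ to $Y$, has trivial bundle on the zero
components, and has finitely many automorphisms. These form a stack
$\cA_{n,d}$. Its virtual class is the virtual pull-back of $[\fS_n]$ defined by
$R\Gamma(v^*T(X/G))$. The group $S=\C^\times$ acts by rescaling $\delta$. We
write $H_S({\rm pt})=\Q[z]$, normalized so that the translations of an affine
component have weight $z$.

Our orbifold conventions are those of \cite{agv}. Evaluation maps take values
in the rigidified inertia stack $\ol{IY}$, which has the same cohomology as the
inertia stack $IY$. The pairing is $(a,b)=\int_{IY}a\cup\iota^*b$, where
$\iota$ is inversion. We write $\psi$ for the cotangent class of the coarse
curve at $p_\infty$. The quantum Kirwan map $\kappa=\kappa_{X,G}$ has
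coefficients in $H(IY)[z]$ and is defined by
\[
(\kappa(h),a)=\sum_{n,d}\frac{q^d}{n!}\int_{\cA_{n,d}}\alpha\,\ev_\infty^*a.
\]
Let $\ol\M_k(C,Y,d)$ be the stack of genus zero twisted stable maps to
$C\times Y$ of class $(1,d)$. For $\gamma(z)\in H(IY)[z]$ the graph potential is
\[
\tau_Y(\gamma)=\sum_{k,d}\frac{q^d}{k!}\int_{\ol\M_k(C,Y,d)}
\prod_{i=1}^k\ev_i^*\gamma(c_1(TC)).
\]
Thus the cotangent class substituted in \cite{qk,gsw} is taken on $C$. This
reflects the fact that the scalings there are sections of the dualizing sheaf
relative to $C$.

The following theorem makes the terms of \eqref{qwitten} well defined. It is
the only compactness result for gauged maps that we quote.

\begin{theorem}\label{proper}
{\rm (\cite{small}, \cite{wall}, \cite[Theorem 1.1]{gsw})}
The stacks $\M^0_{n,d}$, $\ol\cZ_{\zeta,\rho,n,d}$ and $\cA_{n,d}$ are proper
and Deligne-Mumford. For each $n$, only finitely many $\cA_{n,d}$ of bounded
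energy are nonempty.
\end{theorem}

\subsection{Circle actions}

We use localization in the following form.

\begin{theorem}\label{virloc} {\rm (\cite{gp}, \cite{aklpr})}
Let $\C^\times$ act on a separated Deligne-Mumford stack $\M$ of finite type,
with fixed locus $i:\M'\to\M$. Then $i_*$ is an isomorphism on localized
equivariant Chow groups. If $\M$ is quasi-smooth then
$[\M]=i_*([\M']/\Eul(\nu'))$, where $\nu'$ is the moving part of the tangent
complex.
\end{theorem}

Let $S$ rotate $C$ with weight $z$ on $T_0C$. From now on the classes $\alpha$,
$\xi$, $c_1(TC)$ and the potentials are $S$-equivariant. For $\xi$ one may take
a multiple of the Chern class of the line associated to $\zeta^\vee$ at
$0\in C$. We prove the equivariant form of \eqref{qwitten}; the other form
follows by setting $z=0$ in the result.

A \emph{rotation} of a gauged map $v$ is an injective homomorphism $\theta$
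from $\C^\times$ to the group of automorphisms of $v$ covering elements of $S$,
such that $\theta(s)$ covers $s^N$ for some $N>0$. Let $\FF_{n,d}$ be the stack
of pairs $(v,\theta)$. Its tangent complex is the $\theta$-invariant part of
$T\MM$, and we call the remaining part $\nu_S$. Over an invariant
Deligne-Mumford open substack of $\MM_{n,d}$, it is the fixed locus of $S$. The
class $\alpha/\Eul(\nu_S)$ is a Laurent series in $z^{-1}$ with coefficients in
$H(\FF_{n,d})$.

A map with a rotation has bubbles and markings only over $0$ and $\infty$, so
it can be evaluated at $1\in C$. Let $\FF^\infty_{n,d}$ be the open substack
where $u(1)$ is semistable, and put
\[
\tau^\infty(h)=\sum_{n,d}\frac{q^d}{n!}\int_{\FF^\infty_{n,d}}
\frac{\alpha}{\Eul(\nu_S)}.
\]
Lemma \ref{factor} will show that $\FF^\infty_{n,d}$ is proper.

\section{Localized graph potentials}

In this section we prove the first identity in \eqref{two}.

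\subsection{Factorization}

Define the $J$-function of $Y$ by
\[
(J(\gamma,z),a)=(1+\gamma/z,a)+\sum_{k,d}\frac{q^d}{k!}
\int_{\ol\M_{0,k+1}(Y,d)}
\frac{\ev_1^*\gamma\cdots\ev_k^*\gamma\ \ev_\infty^*a}{z(z-\psi)}.
\]
A fixed point of the graph space is a map of degree zero on the parametrized
component, with nothing, a marking, or a bubble tree at each pole. These three
cases give the three terms of $J$. Since $c_1(TC)$ restricts to $\pm z$ at the
poles, localization gives Givental's factorization (\cite{gi}, and \cite{cck}
for orbifolds)
\begin{equation}\label{givental}
\tau_Y(\gamma)=\big(J(\gamma(z),z),\,J(\gamma(-z),-z)\big).
\end{equation}

Let $\cU\subset\cA_{n,d}$ be the open substack where the root is affine, and
let $\cD$ be the locus where it is infinite. At a fixed point of $\cU$ the
cotangent line at $p_\infty$ has weight $z$. At a fixed point of $\cD$ it has
weight zero, because the root then carries a stable map to $Y$. So $\cU^S$ is a
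union of components of $\cA_{n,d}^S$, and is proper.

Let $\cP_{n,d}$ be the stack of maps as in $\cU$ together with a choice of
origin on the root. Thus the root is a parametrized line with a possible
orbifold point at infinity. Adding the origin stabilizes constant maps, and we
put $\cP_{0,0}=Y$. For $(n,d)\ne(0,0)$ the stack $\cU$ is the quotient of
$\cP_{n,d}$ by translations. A rotation of the affine line has a unique fixed
point, so the fixed loci agree, and their normal complexes differ by the
translations:
\begin{equation}\label{translate}
\cP_{n,d}^S=\cU^S,\qquad \Eul(\nu_\cP)=z\Eul(\nu_\cU).
\end{equation}
Define the localized gauged potential by
\[
(I(h,z),a)=\sum_{n,d}\frac{q^d}{n!}\int_{\cP^S_{n,d}}
\frac{\alpha\,\ev_\infty^*a}{\Eul(\nu_\cP)}.
\]

\begin{lemma}\label{factor} {\rm (Factorization)}
Each $\FF^\infty_{n,d}$ is a proper Deligne-Mumford stack, and
$\tau^\infty(h)=(I(h,z),I(h,-z))$.
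\end{lemma}

\begin{proof}
Let $C_0$ and $C_\infty$ be the standard charts around $0$ and $\infty$, with
their bubbles, and let $C^\circ$ be the overlap. On $C^\circ$ an object of
$\FF^\infty$ is an equivariant map to $Y$. This is a point of $Y$ with an
action of the $N$-th roots of unity, hence a point of $IY$, say of order $r$.
The map factors through $B\Z_r\to Y$. It therefore extends uniquely from $C_0$
over an orbifold point of order $r$ at infinity, giving an object of $\cP^S$.
Every object of $\cP^S$ has this form near infinity, since an equivariant map
from a contracting chart to a Deligne-Mumford stack factors through the
residual gerbe. The same applies to $C_\infty$, with the opposite rotation and
the inverse point of $IY$. Gluing the charts gives
\[
\FF^\infty_{n,d}=\coprod\ \cP^S_{n_0,d_0}\times_{IY}\cP^S_{n_\infty,d_\infty},
\]
a union over distributions of the markings and splittings $d=d_0+d_\infty$. The
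classes add because degrees are computed by localization on the curve, and the
added orbifold points contribute zero. The union is finite by Theorem
\ref{proper}, since affine gauged maps have non-negative energy.

It remains to compare tangent complexes. The deformations of the marked curve
split over the two poles. Put $E=v^*T(X/G)$ and $\Gamma=\Gamma(C^\circ,E)$. The
weight zero part of $\Gamma$ is $T(IY)$. The sections that extend over the two
added orbifold points are $\Gamma_{\le0}$ and $\Gamma_{\ge0}$, in a suitable
order. Writing bars for the completed charts, Mayer-Vietoris gives in each
weight
\begin{align*}
R\Gamma(\hat C,E)&=R\Gamma(C_0,E)+R\Gamma(C_\infty,E)-\Gamma,\\
R\Gamma(\ol C_0,E)+R\Gamma(\ol C_\infty,E)
&=R\Gamma(C_0,E)+R\Gamma(C_\infty,E)+\Gamma_{\le0}+\Gamma_{\ge0}-2\Gamma.
\end{align*}
In nonzero weights the right sides agree, so $\Eul(\nu_S)$ is the product of
the two classes $\Eul(\nu_\cP)$. In weight zero the first Mayer-Vietoris
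triangle is the tangent triangle of the fiber product. So the virtual class is
obtained by intersecting with the diagonal of $IY$, and the formula follows.
\end{proof}

\subsection{Localization for affine gauged maps}

The reciprocal $1/\delta$ is a vector field with a double zero at $p_\infty$.
Its leading coefficient $t$ is a section of a line bundle with equivariant
Chern class $\psi-z$, and it vanishes exactly on $\cD$. We give $\cD=\cD_{n,d}$
the virtual class obtained by intersecting $[\cA_{n,d}]$ with the divisor $t=0$.

\begin{lemma}\label{boundary} {\rm (Divisor at infinity)}
For every $j\ge0$,
\[
\sum_{n,d}\frac{q^d}{n!}\int_{\cD_{n,d}}\alpha\,\psi^j\ev_\infty^*a
=\sum_{k,d}\frac{q^d}{k!}\int_{\ol\M_{0,k+1}(Y,d)}
\ev_1^*\kappa(h)\cdots\ev_k^*\kappa(h)\,\psi^j\ev_\infty^*a.
\]
\end{lemma}

\begin{proof}
We first compute the divisor $t=0$ on $\fS_n$. In a stratum, a component with
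$e$ special points contributes $e-2$ to the dimension if it is affine, and
$e-3$ otherwise. The numbers $e-2$ sum to $n-1$. So the codimension of a
stratum is the number of components that are not affine. The generic points of
the divisor are therefore curves with an infinite root and $k\ge0$ affine
components, attached at nodes of orders $r_1,\dots,r_k$.

Nearby curves are glued by $w=c_i+\epsilon_i^{r_i}w_i$, where the $\epsilon_i$
are smoothing parameters. The vector field $t\,\partial/\partial w$ on the root
must agree with $\partial/\partial w_i$. So transversally to the stratum,
$\fS_n$ is given by
\[
t=\epsilon_1^{r_1}=\dots=\epsilon_k^{r_k},
\]
and the divisor has multiplicity $r_1\cdots r_k$.

Consider the morphism that attaches $k$ scaled affine curves to a
$(k+1)$-marked twisted curve with infinite scaling. It is finite, and has
degree $k!$ over these strata. Its base change to $\cA_{n,d}$ is the union of
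the stacks
\[
\ol\M_{0,k+1}(Y,d_0)\times_{\ol{IY}^k}\prod_{i=1}^k\cA_{n_i,d_i}
\]
over distributions of the markings and the class. The normalization sequence at
the $k$ nodes identifies the obstruction theory with that of the fiber product,
as in \cite[Section 5]{agv}. Virtual pull-back commutes with proper
push-forward and with intersection with a divisor \cite{man}. Hence
$[\cD_{n,d}]$ is the sum of the classes of these fiber products with weights
$r_1\cdots r_k/k!$. The gluing is equivariant for the trivial action on the
first factor. Since $IY\to\ol{IY}$ has degree $1/r_i$ on the relevant
component, the factor $r_i$ turns the diagonal of $\ol{IY}$ into the inverse of
the pairing. Summing over $n_i$ and $d_i$ inserts $\kappa(h)$ at each node.
\end{proof}

\begin{proposition}\label{mirror} {\rm (Localized adiabatic limit)}
We have $J(\kappa(h),z)=I(h,z)$. Consequently $\tau^\infty=\tau_Y\circ\kappa$.
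\end{proposition}

\begin{proof}
By Theorem \ref{virloc}, $[\cA_{n,d}]=\beta_\cU+\beta_\cD$ for localized
classes supported on $\cU^S$ and $\cD^S$. Restriction to the quasi-smooth open
substack $\cU$ gives $\beta_\cU=[\cU^S]/\Eul(\nu_\cU)$. Intersection with $t=0$
gives $[\cD]=(\psi-z)\cap\beta_\cD$, and $\psi$ is nilpotent on $\cD^S$. Thus
\[
[\cA_{n,d}]=\frac{[\cU^S]}{\Eul(\nu_\cU)}-\frac{[\cD]}{z-\psi}.
\]
Integrate $\alpha\,\ev_\infty^*a$ and sum over $n$ and $d$. By
\eqref{translate} and Lemma \ref{boundary},
\[
\kappa(h)=z\big(I(h,z)-1\big)-z\big(J(\kappa(h),z)-1-\kappa(h)/z\big).
\]
This is the first claim. The second follows from \eqref{givental} and Lemma
\ref{factor}.
\end{proof}

\section{Quantum Witten localization}

In this section we prove the second identity in \eqref{two}.

\subsection{Kalkman's formula}

Let a reductive group $G'$, possibly disconnected, act on a projective variety
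$W$. Let $L_\rho=L^\rho\otimes M$ be ample rational linearizations for
$\rho_-\le\rho\le\rho_+$. Let $F$ be a quasi-smooth stack with a proper
morphism $F\to W/G'$ with Deligne-Mumford fibers, and let $F_\rho$ be the
preimage of the $L_\rho$-semistable locus. Let $\cZ_F$ be the stack of pairs
$(v,\lambda)$, where $v$ lies in some $F_\rho$ and
$\lambda:\C^\times\to\Aut(v)$ is injective with positive weight on $L^{-1}$.
Define $\ol\cZ_F$, $\xi$ and the normal complex $\nu_F$ as for $\cZ$.

\begin{proposition}\label{kalkman} {\rm (Kalkman formula)}
Suppose that whenever an $L_\rho$-semistable point in the image of $F$ is fixed
by a cocharacter $\lambda\ne0$, we have $\rho\ne\rho_\pm$ and $\lambda$ acts
nontrivially on the fiber of $L$. Then for $\beta\in H(F)$,
\[
\int_{F_{\rho_-}}\beta-\int_{F_{\rho_+}}\beta
=\Resid_\xi\int_{\ol\cZ_F}\frac{\beta}{\Eul(\nu_F)}.
\]
\end{proposition}

\begin{proof}
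Replace $W$ by the image of $F$. Let $L_\pm$ be line bundles obtained by
raising $L_{\rho_\pm}$ to a common power, and put $K=L_-\otimes L_+^{-1}$. The
bundle of lines $\P(L_-^{-1}\oplus L_+^{-1})$ is the union of two sections and
the $\C^\times$-bundle $K^\times$. Its homogeneous coordinate ring is
$\bigoplus_{i,j\geq0}H^0(L_-^i\otimes L_+^j)$. So a point of one of the
sections is semistable when its image in $W$ is $L_\pm$-semistable, and a point
of $K^\times$ is semistable when its image is $L_\rho$-semistable for some
$\rho$. By hypothesis no semistable point is fixed by a nonzero cocharacter.
Hence stable=semistable, and the quotient is proper and Deligne-Mumford. Its
base change to $F$ is therefore a proper Deligne-Mumford stack. It is
quasi-smooth, being open in a $\P^1$-bundle over $F$.

Apply Theorem \ref{virloc} to the action that scales $K$, with equivariant
parameter $y$. The fixed locus consists of $F_{\rho_-}$ and $F_{\rho_+}$, with
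normal classes $y+c_1(K)$ and $-y-c_1(K)$, and of $K^\times|\cZ_F$, with normal
complex $\nu_F$. On a component of $\cZ_F$, let $k>0$ be the weight of
$\lambda$ on $K$ and take $\xi=c_1(K)/k$. Then $K^\times|\cZ_F$ has degree
$1/k$ over $\ol\cZ_F$, and on it $y=-k\xi$. Its contribution to the coefficient
of $y^{-1}$ is thus minus the residue in the statement. The total coefficient
vanishes, since the equivariant integral of $\beta$ is a polynomial in $y$.
\end{proof}

\subsection{Fixed gauged maps}

\begin{lemma}\label{flags} {\rm (A point and two flags)}
The stack $\FF_{n,d}$ is a disjoint union of stacks $F$, each with a proper
morphism with Deligne-Mumford fibers
\[
F\to W/G',\qquad W=X\times G/Q_{\phi_0}\times G/Q_{\phi_\infty}.
\]
Here $G'\subset G$ is reductive and $\phi_0,\phi_\infty$ are cocharacters of
$G'$. The $X$-component is $u(1)$, and the image of $(v,\theta)$ determines the
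principal part with its rotation. There is an ample rational linearization $M$
on the product of the flag varieties such that $v$ is $\rho$-semistable if and
only if its image is $L^\rho\otimes M$-semistable.
\end{lemma}

\begin{proof}
Let $\C^\times$ act on the affine line with weight $N$. An equivariant
$G$-bundle on the line is isomorphic to one with action
$s(w,g)=(s^Nw,\phi(s)g)$ for a cocharacter $\phi$, and has no deformations.
Indeed a trivialization at the origin extends equivariantly to every
infinitesimal neighborhood by reductivity, and then to the line because the
action is contracting; compare \cite{he}. The equivariant automorphisms are
\[
w\mapsto\phi(w^{1/N})\,g\,\phi(w^{1/N})^{-1},\qquad g\in Q_\phi\cap G',
\]
where $G'$ is the centralizer of the image under $\phi$ of the $N$-th roots of
unity. On $C-\{0,\infty\}$ an equivariant bundle is determined by its fiber at
$1$ with the action of these roots of unity, and its automorphism group is
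$G'$. At infinity we use $w^{-1}$ and $s^{-1}$ in place of $w$ and $s$. Gluing
shows that the stack of equivariant bundles on $C$ is a disjoint union of
stacks
\[
\big(G'/(Q_{\phi_0}\cap G')\times G'/(Q_{\phi_\infty}\cap G')\big)/G'.
\]
Let $F$ be the part of $\FF_{n,d}$ over one of them. It is proper over it,
being a union of fixed components in a proper family of stacks of stable maps.
The two factors are closed in $G/Q_{\phi_0}$ and $G/Q_{\phi_\infty}$. So
adjoining $x=u(1)$ gives a proper morphism to $W/G'$. By equivariance $x$
determines $u_0$.

Let $M=M_0\boxtimes M_\infty$, where $M_j^{-1}$ is the rational line bundle on
$G/Q_{\phi_j}$ of the character $\phi_j^\vee/N$. By Lemma \ref{invariant},
semistability can be checked on rotation-invariant tests. Such a test is
determined by its value at $1$, which is a parabolic subgroup $Q_\lambda$ for a
cocharacter $\lambda$ of $G'$, and every such $\lambda$ occurs. Clearly
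$\mu_H=\mu(x,\lambda)$. Two parabolic subgroups of $G'$ share a maximal torus.
So, working in each chart separately, we may conjugate $\phi_j$ and $\lambda$
within their parabolic subgroups until they commute. The reduction is then
constant in the chart. The invariant multivalued section of the line bundle of
$\lambda^\vee$ vanishes at the pole $j$ to order $(\lambda,\phi_j)/N$. This
number is also the Hilbert-Mumford weight of $\lambda$ at the $j$-th flag for
$M_j$. The two orders add up to $\mu_R$. Hence $\mu_\rho$ is the
Hilbert-Mumford weight of $\lambda$ for $L^\rho\otimes M$.
\end{proof}

\subsection{Summing the residues}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ and $d$, and let $F$ be as in Lemma \ref{flags}. For small $\rho_-$,
Lemma \ref{area}(b) shows that $F_{\rho_-}$ is the part of $F$ over
$\M^0_{n,d}$. For large $\rho_+$ we have $F_{\rho_+}=F\cap\FF^\infty_{n,d}$.
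One inclusion is Lemma \ref{area}(c). For the other, if $u(1)$ is stable then
$\mu_H\le-1$ for all tests. Meanwhile $\mu_R$ is bounded on $F$ for invariant
tests in $\Xi$, by the computation in Lemma \ref{flags}.

Lemma \ref{walls} gives the hypothesis of Proposition \ref{kalkman}. Apply that
proposition to each coefficient of $\alpha/\Eul(\nu_S)$ and sum over $F$. By
localization on $\M^0_{n,d}$ we obtain
\begin{equation}\label{sumF}
\int_{\M^0_{n,d}}\alpha-\int_{\FF^\infty_{n,d}}\frac{\alpha}{\Eul(\nu_S)}
=\sum_F\Resid_\xi\int_{\ol\cZ_F}\frac{\alpha}{\Eul(\nu_S)\Eul(\nu_F)}.
\end{equation}

Let $\cZ$ now be the union of the stacks $\cZ_{\zeta,\rho,n,d}$, a finite union
by Lemma \ref{walls}. The union of the $\cZ_F$ is the stack of triples
$(v,\lambda,\theta)$ in which $(v,\lambda)\in\cZ$ and $\theta$ is a rotation
commuting with $\lambda$. Let $B$ be a component of the fixed locus
$\ol\cZ^S$, and let $(v,\lambda)$ lie over $B$. Consider the group of
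automorphisms of $(v,\lambda)$ that cover elements of $S$. Its identity
component is a two-dimensional torus $A$. The equivariant classes $\xi$ and $z$
restrict to a basis of the rational characters of $A$. The rotations commuting
with $\lambda$ are the primitive cocharacters $\theta$ of $A$ with
$z(\theta)>0$. They correspond bijectively to their slopes
$t=\xi(\theta)/z(\theta)\in\Q$. Therefore
\[
\coprod_F\ol\cZ_F=\coprod_B\coprod_{t\in\Q}B.
\]
The virtual classes agree, since on both sides they are defined by the
$A$-invariant part of $T\MM$.

Let $\nu_A$ be the remaining part of $T\MM$, and put
\[
f_B(\xi,z)=\int_B\frac{\alpha}{\Eul(\nu_A)}.
\]
The Chern roots of $\nu_A$ are nonzero rational linear forms $a\xi+bz$ plus
nilpotent classes from $B$. So $f_B$ is a rational function whose denominator
is a product of such forms. We split $\nu_A$ in two ways.

First split off the part on which $\lambda$ acts nontrivially. This part is
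$\nu$, and the rest is the normal complex of $B$ in $\ol\cZ$. Localization on
$\ol\cZ$ gives
\[
\Resid_\xi\int_{\ol\cZ}\frac{\alpha}{\Eul(\nu)}
=\sum_B\big(\text{coefficient of $\xi^{-1}$ in the expansion of $f_B$ at
$\xi=\infty$}\big).
\]

Next split off the part on which the rotation of slope $t$ acts nontrivially.
This part is $\nu_S$, and the rest is $\nu_F$. On the copy of $B$ with slope
$t$, the class $\xi'=\xi-tz$ has weight zero for the rotation, and serves as
the residue variable in \eqref{sumF}. The weights of $\nu_F$ are multiples of
$\xi'$. The weights of $\nu_S$ are $a\xi'+(at+b)z$ with $at+b\ne0$. They are
inverted in \eqref{sumF} as series in $z^{-1}$, hence as power series in
$\xi'$. This is the Laurent expansion of $f_B$ at $\xi=tz$. So the contribution
of $(B,t)$ to \eqref{sumF} is the residue of $f_B\,d\xi$ at $\xi=tz$, and it
vanishes for all but finitely many $t$.

By the residue theorem, the sum of these residues over $t$ is the coefficient
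of $\xi^{-1}$ in the expansion at infinity. Thus the right side of \eqref{sumF}
equals $\Resid_\xi\int_{\ol\cZ}\alpha/\Eul(\nu)$. Summing over $n$ and $d$
gives
\[
\tau_X^G-\tau^\infty=\sum_{[\zeta]\ne0,\,\rho}\tau_{X,G,\zeta,\rho},
\]
and Proposition \ref{mirror} completes the proof.
\end{proof}

\begin{example}\label{example} {\rm (The equivariant parameter)}
Let $G=\C^\times$ act on $X=\P^1$ with weight one at $0$. Let $L=\mO(2)$ have
opposite weights at the two fixed points, so that $Y$ is a point. Let
$x_0,x_\infty\in H^2_G(X)$ be the classes of the fixed points, and define $d$
by $\langle x_0,d\rangle=1$ and $\langle x_\infty,d\rangle=0$. We compute the
coefficient of $q^d$ in \eqref{qwitten} with the single insertion $x_0^2$.

Bundles in this class have degree one, so $\tau_X^G$ contributes $0$. There is
one wall, where $u\equiv0$. Here $\ol\cZ=C$ is the position of the marking and
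$\nu=H^0(\mO_C(1))$. If $\eta$ is the point class of $C$, the wall term is
\[
\Resid_\xi\int_C\frac{(\eta-\xi)^2}{\xi^2}=-2.
\]
The stack $\cA_{1,d}\cong\P^1$ records the position of the marking relative to
the zero of $u$, and $\ev_1^*x_0$ is the class of its origin. So the
coefficient of $\kappa$ is $z$. As $x_0$ vanishes on $Y$, the coefficient of
$\tau_Y\circ\kappa$ is $\int_Cc_1(TC)=2$. The theorem reads $0-2=-2$. Had we
set $z=0$ in $\kappa$, the composition $\tau_Y\circ\kappa$ would be identically
$1$ and the formula would fail.
\end{example}

\begin{thebibliography}{99}

\bibitem{agv} D. Abramovich, T. Graber, and A. Vistoli.
Gromov-Witten theory of Deligne-Mumford stacks.
\emph{Amer. J. Math.} 130 (2008).

\bibitem{aklpr} D. Aranha, A. A. Khan, A. Latyntsev, H. Park, and C. Ravi.
Virtual localization revisited. arXiv:2207.01652.

\bibitem{bt} R. Bott and C. Taubes. On the rigidity theorems of Witten.
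\emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem{cck} D. Cheong, I. Ciocan-Fontanine, and B. Kim.
Orbifold quasimap theory. \emph{Math. Ann.} 363 (2015).

\bibitem{ck} I. Ciocan-Fontanine and B. Kim. Wall-crossing in genus zero
quasimap theory and mirror maps. \emph{Algebr. Geom.} 1 (2014).

\bibitem{gi} A. Givental. Equivariant Gromov-Witten invariants.
\emph{Internat. Math. Res. Notices} (1996).

\bibitem{gsw} E. Gonz\'alez, P. Solis, and C. Woodward.
Properness for scaled gauged maps. arXiv:1606.01383.

\bibitem{gw} E. Gonz\'alez and C. Woodward. Quantum Witten localization and
abelianization for qde solutions. arXiv:0811.3358.

\bibitem{small} E. Gonz\'alez and C. Woodward. Gauged Gromov-Witten theory for
small spheres. arXiv:0907.3869.

\bibitem{wall} E. Gonz\'alez and C. Woodward. A wall-crossing formula for
Gromov-Witten invariants under variation of git quotient. arXiv:1208.1727.

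\bibitem{gp} T. Graber and R. Pandharipande. Localization of virtual classes.
\emph{Invent. Math.} 135 (1999).

\bibitem{hlh} D. Halpern-Leistner and A. Fernandez Herrero. The structure of
the moduli of gauged maps from a smooth curve. arXiv:2305.09632.

\bibitem{he} J. Heinloth. Hilbert-Mumford stability on algebraic stacks and
applications to $\mathcal G$-bundles on curves.
\emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

\bibitem{ka} J. Kalkman. Cohomology rings of symplectic quotients.
\emph{J. Reine Angew. Math.} 458 (1995).

\bibitem{ki} F. Kirwan. \emph{Cohomology of quotients in symplectic and
algebraic geometry}. Princeton University Press, 1984.

\bibitem{man} C. Manolache. Virtual pull-backs.
\emph{J. Algebraic Geom.} 21 (2012).

\bibitem{mundet} I. Mundet i Riera. A Hitchin-Kobayashi correspondence for
K\"ahler fibrations. \emph{J. Reine Angew. Math.} 528 (2000).

\bibitem{schmitt} A. Schmitt. \emph{Geometric invariant theory and decorated
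principal bundles}. European Mathematical Society, 2008.

\bibitem{th} M. Thaddeus. Geometric invariant theory and flips.
\emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem{wi} E. Witten. Two dimensional gauge theories revisited.
\emph{J. Geom. Phys.} 9 (1992).

\bibitem{qk} C. Woodward. Quantum Kirwan morphism and Gromov-Witten invariants
of quotients I, II, III. \emph{Transform. Groups} 20 (2015).
arXiv:1204.1765, 1408.5864, 1408.5869.

\bibitem{zhou} Y. Zhou. Quasimap wall-crossing for GIT quotients.
\emph{Invent. Math.} 227 (2022).

\end{thebibliography}

\end{document}
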